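\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,booktabs,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title[Cohomological rigidity of symplectic manifolds]{Cohomological rigidity of irreducible holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An irreducible holomorphic symplectic manifold without odd integral cohomology, of any dimension and deformation type, has no non-trivial automorphism acting trivially on rational cohomology. We prove this statement, together with a quantitative version, and obtain the same conclusion for every sixfold with \(b_2 \geq 7\) or with positive Euler characteristic. The general case is reduced to the positivity of the Euler characteristic.
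\end{abstract}

\maketitle

\section{Introduction}

An \emph{irreducible holomorphic symplectic} (IHS) manifold is a simply connected compact K\"ahler manifold~\(X\) whose holomorphic \(2\)-forms are the multiples of one symplectic form. An automorphism of \(X\) is called \emph{numerically trivial} if it acts as the identity on \(\HH^*(X,\IQ)\). We write \(e(X)\) for the topological Euler characteristic.

Our main result gives conditions, none of which refers to a deformation type, under which an automorphism is determined by its action on cohomology.

\begin{theorem} \label{thm:main}
Let \(X\) be an IHS manifold of dimension \(2n\), and let \(f \in \Aut(X)\) be numerically trivial. Then \(f = \id\) in each of the following cases.
\begin{enumerate}
\item[(a)] \(\HH^j(X,\IZ) = 0\) for all odd \(j\).
\item[(b)] \(e(X) > 0\), and either \(n \leq 3\), or \(n = 4\) and \(b_2(X) \geq 5\), or \(n = 5\) and \(b_2(X) \geq 20\).
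\item[(c)] \(e(X) > 0\), and no IHS manifold of dimension at most \(2n-4\) has negative Euler characteristic.
\item[(d)] \(n = 3\) and \(b_2(X) \geq 7\), or \(n = 4\) and \(b_2(X) \geq 20\).
\end{enumerate}
\end{theorem}

Statements of this kind underlie the classification of automorphisms by cohomological methods. For example, Giovenzana, Grossi, Onorati and Veniani~\cite{GGOV} show that symplectic automorphisms of finite order of manifolds of type \(\OG10\) act trivially on \(\HH^2\). Their rigidity theorem then follows from a faithfulness theorem of Mongardi and Wandel~\cite{MW}. For generalized Kummer manifolds and for type \(\OG6\) the action on \(\HH^2\) has a kernel, so a general statement has to involve the whole cohomology.

For the known deformation types, faithfulness on \(\HH^*(X,\IQ)\) was checked on explicit models by Beauville~\cite{Beauville:remarks}, Oguiso~\cite{Oguiso}, and Mongardi and Wandel~\cite{MW}. Jiang and Liu~\cite{JL} ask whether it holds for all IHS manifolds, and prove it in dimension~\(4\). We know of no previous result in higher dimension which is independent of the deformation type. Hypothesis~(a) holds for type \(\mathrm{K3}^{[n]}\) by~\cite{Markman}. Hypothesis~(b) holds for every IHS manifold which has the Betti numbers of a known one of dimension at most~\(10\).

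Theorem~\ref{thm:main} does not answer the question of Jiang and Liu in full. Case~(c) reduces it to the positivity of \(e(X)\), which is part of an open question on Chern numbers raised by Oberdieck, Song and Voisin~\cite{OSV}. Unconditionally, we show that a counterexample with \(e(X) > 0\) must have a large amount of odd cohomology. For a field \(K\), put \(b_\odd(X,K) \coloneqq \sum_{j \text{ odd}} \dim \HH^j(X,K)\), and write \(x^+ \coloneqq \max(x,0)\).

\begin{theorem} \label{thm:inequality}
Let \(X\) be an IHS manifold of dimension \(2n\). Put \(k = 3\) if \(b_2(X) \leq 4\), \(k = 4\) if \(5 \leq b_2(X) \leq 19\), and \(k = 5\) if \(b_2(X) \geq 20\). If \(X\) has a numerically trivial automorphism of prime order~\(p\), then
\[
    e(X) \leq (n-k)^+ \, b_\odd(X,\IF_p).
\]
\end{theorem}

In the absence of odd cohomology, a symplectic automorphism of prime order moves a definite proportion of the cohomology.

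\begin{theorem} \label{thm:quantitative}
Let \(X\) be an IHS manifold of dimension \(2n\), and let \(g\) be a symplectic automorphism of prime order \(p\). If \(b_\odd(X,\IF_p) = 0\), then the codimension \(r\) of \(\HH^*(X,\IQ)^g\) in \(\HH^*(X,\IQ)\) satisfies
\[
    r \geq \frac{p-1}{n+p+(n-3)^+} \, \dim \HH^*(X,\IQ).
\]
\end{theorem}

For a K3 surface and \(p = 2,3,5,7\), the right-hand side equals \(8,12,16,18\). These are exactly the ranks of the coinvariant lattices found by Nikulin~\cite{Nikulin}.

The proofs start from an equivariant form of the relation of Libgober and Wood~\cite{LW} and Salamon~\cite{Salamon}. For a numerically trivial automorphism of prime order, it says that \(\sum_F \operatorname{codim}(F)\, e(F) = 0\), where \(F\) runs over the components of the fixed locus. In dimension~\(4\), this equation is the first step of Jiang and Liu, who derive it from the orbifold Salamon relation of Fu and Menet~\cite{FM}. It is also close to Batyrev's stringy version of the Libgober--Wood relation~\cite{Batyrev}. From dimension~\(6\) on, the components \(F\) are not classified and the signs of the \(e(F)\) are unknown. We bound the total negative contribution by Smith theory, whose use for IHS manifolds goes back to Boissi\`ere, Nieper-Wi{\ss}kirchen and Sarti~\cite{BNS}. A deformation argument, in the spirit of Soldatenkov and Verbitsky~\cite{SV}, bounds the codimension of the components with \(e(F) < 0\). The recent preprint~\cite{FWWZ} is needed only for case~(d), for \(n = 5\) in case~(b), and for \(k = 5\) in Theorem~\ref{thm:inequality}.

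Section~\ref{sec:preliminaries} collects the tools. Section~\ref{sec:proof} contains the fixed point identity and the proofs of the three theorems.

\section{Preliminaries} \label{sec:preliminaries}

Throughout, \(X\) is an IHS manifold of dimension \(2n\) with symplectic form \(\sigma\). Dimensions of manifolds are complex dimensions.

\subsection{Fixed loci} \label{sec:fixed.loci}

The Beauville--Bogomolov--Fujiki form \(q_X\) on \(\HH^2(X,\IC)\) is non-degenerate and positive on K\"ahler classes, and \(\int_X \alpha^{2n}\) is a fixed positive multiple of \(q_X(\alpha)^n\). By the local Torelli theorem, the classes of the symplectic forms on the small deformations of \(X\) fill an open subset of the cone \(\{q_X = 0\}\). This cone is irreducible because \(b_2(X) \geq 3\). For these facts, see \cite{Beauville:c1,Huybrechts}.

The automorphisms acting trivially on \(\HH^2(X,\IC)\) are symplectic and form a finite group \cite[Proposition~9.1]{Huybrechts}. They extend fibrewise to the Kuranishi family of \(X\) \cite[Theorem~2.1]{HT}.

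Let \(g\) be a symplectic automorphism of finite order, and let \(F\) be a connected component of the fixed locus \(X^g\). Then \(F\) is smooth, and \(T_X|_F\) is the sum of the eigenbundles of \(g\). The form \(\sigma\) puts the eigenbundles for \(\lambda\) and \(\lambda^{-1}\) in duality. In particular, \(\sigma|_F\) is symplectic. We write
\[
    \dim F = 2m_F, \qquad c_F \coloneqq n - m_F.
\]
If \(g \neq \id\), then \(c_F \geq 1\).

By the decomposition theorem \cite{Beauville:c1}, \(F\) has a finite \'etale cover
\begin{equation} \label{eq:decomposition}
    \widetilde F = T \times Y_1 \times \dots \times Y_s,
\end{equation}
where \(T\) is a complex torus of even dimension, possibly a point, and the \(Y_i\) are IHS manifolds. Indeed, the pullback of \(\sigma\) is a sum of symplectic forms on the factors, which rules out strict Calabi--Yau factors. The sign of \(e(F)\) is that of \(e(T) \prod e(Y_i)\).

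The second part of the next lemma is the Clifford algebra argument of~\cite{SV}. We include the proof because we apply it to factors of a cover of \(F\).

\begin{lemma} \label{lem:factors}
Suppose that \(g\) acts trivially on \(\HH^2(X,\IC)\). Then the factors in \eqref{eq:decomposition} satisfy the following.
\begin{enumerate}
\item[(i)] \(b_2(Y_i) \geq b_2(X)\) for all \(i\).
\item[(ii)] If \(T\) is not a point, then \(2 \dim T \geq 2^{\lfloor (b_2(X)-1)/2 \rfloor}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Call the factors of positive dimension \(Z_j\), and put \(\dim Z_j = 2m_j\). At most one of them has non-zero \(\HH^1\), so \(\HH^2(\widetilde F,\IC) = \bigoplus \HH^2(Z_j,\IC)\). Let \(\rho = (\rho_j)\) be the pullback map from \(\HH^2(X,\IC)\) to this space.

Extend \(g\) to the Kuranishi family over a small contractible base. The fixed locus of the extension is a submanifold, proper over the base. It is also submersive over the base, because taking \(g\)-invariants preserves the surjection of tangent spaces. Hence \(F\), and with it \(\widetilde F\), deforms along with \(X\).

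Let \(\alpha\) be the class of a symplectic form on a small deformation of \(X\). Then \(\rho(\alpha)\) is the class of a holomorphic \(2\)-form on a manifold of dimension \(2m_F\), so \(\rho(\alpha)^{m_F+1} = 0\). Taking a K\"unneth component, we get
\[
    \rho_j(\alpha)^{m_j+1} \otimes \bigotimes_{l \neq j} \rho_l(\alpha)^{m_l} = 0.
\]
The classes \(\rho_l(\alpha)^{m_l}\) are non-zero for \(\alpha = [\sigma]\), hence for all nearby \(\alpha\). Thus \(\rho_j(\alpha)^{m_j+1}\) vanishes on a non-empty open subset of the cone \(\{q_X = 0\}\). By irreducibility,
\begin{equation} \label{eq:nilpotent}
    \rho_j(\alpha)^{m_j+1} = 0 \quad \text{whenever } q_X(\alpha) = 0.
\end{equation}

Suppose that \(Z_j\) is an IHS manifold. Since \(2m_j \geq m_j+1\), equation \eqref{eq:nilpotent} shows that the quadratic form \(q_{Z_j} \circ \rho_j\) vanishes on \(\{q_X = 0\}\). It is therefore a multiple of \(q_X\). It is not zero, because \(\rho_j\) sends K\"ahler classes to K\"ahler classes. As \(q_X\) is non-degenerate, \(\rho_j\) is injective. This proves~(i).

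Suppose now that \(Z_j = T\). We view classes in \(\HH^2(T,\IC)\) as alternating forms on the space \(V \coloneqq \HH_1(T,\IC)\), of dimension \(4m_j\). By \eqref{eq:nilpotent}, the form \(\rho_j(\alpha)\) has rank at most \(2m_j\) if \(q_X(\alpha) = 0\). Fix a K\"ahler class \(\omega\) with \(q_X(\omega) = 1\). The form \(\rho_j(\omega)\) is non-degenerate, so for \(\beta \in \omega^\perp\) we can define an endomorphism \(J_\beta\) of \(V\) by
\[
    \rho_j(\beta)(v,w) = \rho_j(\omega)(J_\beta v,w).
\]
If \(q_X(\beta) = 1\), then \(\beta \pm \sqrt{-1}\,\omega\) are isotropic. Hence both \(J_\beta \pm \sqrt{-1}\) have a kernel of dimension at least \(2m_j\), and \(J_\beta^2 = -1\). By homogeneity and continuity, \(J_\beta^2 = -q_X(\beta)\) for all \(\beta \in \omega^\perp\). So \(V\) is a non-zero module over a complex Clifford algebra on \(b_2(X)-1\) generators. The simple modules of this algebra have dimension \(2^{\lfloor (b_2(X)-1)/2 \rfloor}\), which proves~(ii).
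\end{proof}

\subsection{Lefschetz formula} \label{sec:lefschetz}

For a symplectic automorphism \(g\) of finite order, possibly the identity, we define
\[
    Z(g) \coloneqq \sum_{a,b} (-1)^{a+b} \tr\bigl(g^* \mid \HH^{a,b}(X)\bigr)\, y^{a-n} \in \IC[y,y^{-1}].
\]
For each component \(F\) of \(X^g\), let \(x_i\) be the Chern roots of \(T_F\). Let \(\nu_j\) be the Chern roots of the eigenbundles of the normal bundle, and let \(\lambda_j \neq 1\) be the corresponding eigenvalues. The holomorphic Lefschetz formula \cite[Theorem~4.6]{AS}, applied to the bundles \(\Omega_X^a\), reads
\begin{equation} \label{eq:AS}
    Z(g) = y^{-n} \sum_F \int_F \prod_{i=1}^{2m_F} \frac{x_i(1-y\mathrm{e}^{-x_i})}{1-\mathrm{e}^{-x_i}} \prod_{j=1}^{2c_F} \frac{1-y\lambda_j^{-1}\mathrm{e}^{-\nu_j}}{1-\lambda_j^{-1}\mathrm{e}^{-\nu_j}}.
\end{equation}
The ring \(\HH^*(X,\mathcal O_X)\) is generated by \(\bar\sigma\), so the coefficient of \(y^{-n}\) in \(Z(g)\) is \(n+1\). In particular, \(X^g\) is not empty.

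\subsection{Smith theory}

Let \(G = \langle g \rangle\) be a group of prime order \(p\) acting on \(X\). We use two classical facts \cite[Chapters~III and~VII]{Bredon}. The first is the inequality
\begin{equation} \label{eq:smith}
    \dim \HH^*(X^g,\IF_p) \leq \dim \HH^*(X,\IF_p).
\end{equation}
The second is that, for \(j > 4n\) and any constant coefficients, restriction gives an isomorphism of equivariant cohomology groups \(\HH^j_G(X) \cong \HH^j_G(X^g)\).

\begin{lemma} \label{lem:smith}
Let \(g\) be an automorphism of prime order \(p\), and let \(r\) be the codimension of \(\HH^*(X,\IQ)^g\) in \(\HH^*(X,\IQ)\).
\begin{enumerate}
\item[(i)] If \(r = 0\), then \(b_\odd(X^g,\IQ) \leq b_\odd(X,\IF_p)\).
\item[(ii)] If \(b_\odd(X,\IF_p) = 0\), then \(b_\odd(X^g,\IQ) \leq r/(p-1)\).
\end{enumerate}
\end{lemma}

\begin{proof}
If \(r = 0\), the topological Lefschetz formula gives \(e(X^g) = e(X)\). Subtracting this equality from \eqref{eq:smith}, we find \(b_\odd(X^g,\IF_p) \leq b_\odd(X,\IF_p)\), and (i) follows.

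In case (ii), the module \(M \coloneqq \HH^*(X,\IZ_p)\) over the \(p\)-adic integers is free and concentrated in even degrees. Let \(M' \subset M\) be the kernel of \(1+g+\dots+g^{p-1}\). It is a free module of rank \(r/(p-1)\) over \(\IZ_p[\zeta]\), where \(\zeta\) is a primitive \(p\)th root of unity. For odd \(i\), the group \(\HH^i(G,M) = M'/(g-1)M\) is a quotient of \(M'/(g-1)M'\), so it has order at most \(p^{r/(p-1)}\).

Fix an odd \(j > 4n\). Only odd \(i\) contribute to total degree \(j\) in the Serre spectral sequence, so \(\HH^j_G(X,\IZ_p)\) has order at most \(p^{r/(p-1)}\). By the K\"unneth formula, the isomorphic group \(\HH^j_G(X^g,\IZ_p)\) contains
\[
    \bigoplus_{l \text{ odd}} \HH^{j-l}(G,\IZ_p) \otimes \HH^l(X^g,\IZ_p) \cong \bigoplus_{l \text{ odd}} \IF_p \otimes \HH^l(X^g,\IZ_p).
\]
This subgroup has order at least \(p^{b_\odd(X^g,\IQ)}\), which proves (ii).
\end{proof}

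\subsection{Fourfolds and sixfolds}

Let \(Y\) be an IHS fourfold. By Guan~\cite{Guan} (see also \cite{BD}), we have \(3 \leq b_2 \leq 8\) or \(b_2 = 23\), and
\[
    e(Y) = 48 + 12b_2 - 3b_3, \qquad b_3 \leq \frac{4(23-b_2)(8-b_2)}{b_2+1}.
\]
The resulting bounds for \(b_2 \geq 5\) are listed in Table~\ref{tab:guan}.

\begin{table}[ht]
    \centering
    \caption{Bounds for IHS fourfolds with \(b_2 \geq 5\).}
    \label{tab:guan}
    \begin{tabular}{c|rrrrr}
        \toprule
        \(b_2\) & 5 & 6 & 7 & 8 & 23 \\
        \midrule
        \(b_3 \leq\) & 36 & 19 & 8 & 0 & 0 \\
        \(e \geq\) & 0 & 63 & 108 & 144 & 324 \\
        \bottomrule
    \end{tabular}
\end{table}

Let now \(Y\) be an IHS sixfold. Fu, Wang, Wang and Zheng prove that \(b_3 = 0\) and \(b_5 \leq 1024\) if \(b_2 \geq 20\) \cite[Theorems~1.1 and~1.2, and the paragraph after them]{FWWZ}. Moreover, Salamon's relation reads \(b_6 = 6b_4 - 16b_3 + 30b_2 + 70\), and \(\operatorname{Sym}^2 \HH^2(Y,\IQ)\) injects into \(\HH^4(Y,\IQ)\). For \(b_2 \geq 20\), we obtain
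\[
    e(Y) = 72 + 32b_2 + 8b_4 - 2b_5 \geq 72 + 640 + 1680 - 2048 > 0.
\]
Together with \(e = 24\) for K3 surfaces, this gives the following statement.

\begin{proposition} \label{prop:low.dimension}
Let \(Y\) be an IHS manifold. If \(\dim Y = 4\) and \(b_2(Y) \geq 5\), then \(e(Y) \geq 0\). If \(\dim Y = 2\), or \(\dim Y = 4\) and \(b_2(Y) \geq 6\), or \(\dim Y = 6\) and \(b_2(Y) \geq 20\), then \(e(Y) > 0\).
\end{proposition}

Finally, we need an inequality of Beckmann and Song~\cite{BS}, in the form given in \cite[\S2]{FWWZ}. Every IHS sixfold \(Y\) satisfies
\begin{equation} \label{eq:BS}
    3948 + 19\,\chi(\Omega_Y^1) + \chi(\Omega_Y^2) = 5760 \int_Y \sqrt{\mathrm{td}_Y} \leq 2880 \cdot \frac{b_2(Y)+4}{b_2(Y)+1}.
\end{equation}

\section{Proofs of the theorems} \label{sec:proof}

We first establish an identity which holds for all symplectic automorphisms of finite order. We then apply it to automorphisms acting trivially on cohomology in Sections~\ref{sec:trivial} and~\ref{sec:large.b2}, and to arbitrary ones of prime order in Section~\ref{sec:arbitrary}.

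\subsection{The fixed point identity} \label{sec:identity}

We keep the notation of Section~\ref{sec:lefschetz}. The eigenbundles for the eigenvalues \(1\) and \(-1\) are symplectic, and the others are dual in pairs. By the splitting principle, we may therefore list the Chern roots of \(T_F\) as \(\pm x_1,\dots,\pm x_{m_F}\), and the normal data as \((\lambda_j,\nu_j)\) and \((\lambda_j^{-1},-\nu_j)\) for \(1 \leq j \leq c_F\).

\begin{proposition} \label{prop:identity}
Every symplectic automorphism \(g\) of finite order satisfies
\begin{equation} \label{eq:identity}
    \sum_{a,b} (-1)^{a+b} \bigl(6(a-n)^2-n\bigr) \tr\bigl(g^* \mid \HH^{a,b}(X)\bigr) = \sum_F e(F) \sum_{j=1}^{c_F} \Bigl( \frac{12}{|1-\lambda_j|^2} - 1 \Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Put \(t \coloneqq y + y^{-1} - 2\). We group the factors of \eqref{eq:AS} in pairs, and use
\[
    \frac{(1-yz)(1-yz^{-1})}{y(1-z)(1-z^{-1})} = 1 + \frac{t}{2-z-z^{-1}}.
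\]
This yields
\begin{equation} \label{eq:paired}
    Z(g) = \sum_F \int_F \prod_{i=1}^{m_F} \bigl(-x_i^2 + t\varphi(x_i)\bigr) \prod_{j=1}^{c_F} (1 + t\psi_j),
\end{equation}
where
\[
    \varphi(x) \coloneqq \frac{x^2}{\mathrm{e}^x+\mathrm{e}^{-x}-2} = 1 - \frac{x^2}{12} + \cdots, \qquad
    \psi_j \coloneqq \frac{1}{2-\lambda_j\mathrm{e}^{\nu_j}-\lambda_j^{-1}\mathrm{e}^{-\nu_j}}.
\]
The product \(\prod_i(-x_i^2)\) is the top Chern class of \(F\). Hence \(F\) contributes \(e(F)\) to the coefficient of \(t^0\). Its contribution to the coefficient of \(t^1\) is
\[
    \sum_{i=1}^{m_F} \int_F \varphi(x_i) \prod_{l \neq i} (-x_l^2) + \sum_{j=1}^{c_F} \int_F \psi_j \prod_{l} (-x_l^2)
    = e(F) \Bigl( \frac{m_F}{12} + \sum_{j=1}^{c_F} \frac{1}{|1-\lambda_j|^2} \Bigr).
\]
Indeed, for degree reasons only the term \(-x_i^2/12\) of \(\varphi(x_i)\) and the constant term of \(\psi_j\) survive integration.

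Substitute \(y = \mathrm{e}^u\), so that \(t = u^2 + O(u^4)\), and write \(\tau^{a,b}\) for the trace of \(g^*\) on \(\HH^{a,b}(X)\). The coefficients of \(u^0\) and \(u^2\) in \eqref{eq:paired} give
\begin{align*}
    \sum_{a,b} (-1)^{a+b} \tau^{a,b} &= \sum_F e(F), \\
    \frac12 \sum_{a,b} (-1)^{a+b} (a-n)^2 \tau^{a,b} &= \sum_F e(F) \Bigl( \frac{m_F}{12} + \sum_{j=1}^{c_F} \frac{1}{|1-\lambda_j|^2} \Bigr).
\end{align*}
We multiply the second equation by \(12\) and subtract \(n\) times the first. Since \(m_F - n = -c_F\), the result is \eqref{eq:identity}.
\end{proof}

For \(g = \id\), the right-hand side of \eqref{eq:identity} is zero, and we recover the relation of \cite{LW,Salamon}. For prime order, the eigenvalues can be eliminated.

\begin{corollary} \label{cor:identity}
Let \(g\) be a symplectic automorphism of prime order \(p\), and let \(r^{a,b}\) be the codimension of \(\HH^{a,b}(X)^g\) in \(\HH^{a,b}(X)\). Then
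\begin{equation} \label{eq:prime}
    \sum_{a,b} (-1)^{a+b} \bigl(n-6(a-n)^2\bigr)\, r^{a,b} = (p-1) \sum_F c_F\, e(F).
\end{equation}
\end{corollary}

\begin{proof}
The automorphisms \(g,\dots,g^{p-1}\) have the same fixed locus. We add up the corresponding equations \eqref{eq:identity}. The traces on \(\HH^{a,b}(X)\) sum to \((p-1)h^{a,b}(X) - p\,r^{a,b}\). The terms with \(h^{a,b}(X)\) cancel, by \eqref{eq:identity} for the identity. So the left-hand sides sum to \(p\) times the left-hand side of \eqref{eq:prime}.

Each \(\lambda_j\) is a primitive \(p\)th root of unity, and therefore
\[
    \sum_{l=1}^{p-1} \frac{12}{|1-\lambda_j^l|^2} = \sum_{l=1}^{p-1} \frac{3}{\sin^2(\pi l/p)} = p^2-1.
\]
Hence the right-hand sides sum to \(p(p-1) \sum_F c_F\, e(F)\).
\end{proof}

\begin{remark}
On a generalized Kummer fourfold, a translation of order \(3\) has \(27\) fixed points, and the only non-zero \(r^{a,b}\) is \(r^{2,2} = 54\). Both sides of \eqref{eq:prime} equal \(108\). The identity thus detects automorphisms which act trivially outside the middle degree.
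\end{remark}

We will use \eqref{eq:prime} together with the following estimate.

\begin{lemma} \label{lem:estimate}
Let \(g \neq \id\) be a symplectic automorphism of finite order, and let \(k\) be an integer. Suppose that every IHS factor \(Y_i\) in \eqref{eq:decomposition} with \(e(Y_i) < 0\), for every component \(F\) of \(X^g\), has dimension at least \(2k-2\). Then
\[
    \sum_F c_F\, e(F) \geq e(X^g) - (n-k)^+\, b_\odd(X^g,\IQ).
\]
The hypothesis always holds for \(k = 3\).
\end{lemma}

\begin{proof}
We have \(\sum_F c_F\, e(F) = e(X^g) + \sum_F (c_F-1)\, e(F)\), and \(c_F \geq 1\) for all \(F\). The components with \(e(F) \geq 0\) contribute non-negative terms to the last sum. If \(e(F) < 0\), then some factor \(Y_i\) has \(e(Y_i) < 0\). Hence \(m_F \geq k-1\), that is, \(c_F - 1 \leq n-k\). Since \(e(F) \geq -b_\odd(F,\IQ)\), the estimate follows. The last assertion holds because K3 surfaces have positive Euler characteristic.
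\end{proof}

\subsection{Trivial action on cohomology} \label{sec:trivial}

The numerically trivial automorphisms form a finite group of symplectic automorphisms. If this group is not trivial, it contains an element \(g\) of prime order~\(p\). We fix such an element until the end of Section~\ref{sec:large.b2}. The topological Lefschetz formula and Corollary~\ref{cor:identity} give
\begin{equation} \label{eq:two.relations}
    e(X^g) = e(X) \qquad \text{and} \qquad \sum_F c_F\, e(F) = 0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:inequality}]
By Lemma~\ref{lem:factors}(i), all factors \(Y_i\) satisfy \(b_2(Y_i) \geq b_2(X)\). By Proposition~\ref{prop:low.dimension}, a factor with \(e(Y_i) < 0\) has dimension at least \(4\) in any case, at least \(6\) if \(b_2(X) \geq 5\), and at least \(8\) if \(b_2(X) \geq 20\). So Lemma~\ref{lem:estimate} applies with the value of \(k\) in the statement. Using \eqref{eq:two.relations} and Lemma~\ref{lem:smith}(i), we conclude that
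\[
    e(X) \leq (n-k)^+\, b_\odd(X^g,\IQ) \leq (n-k)^+\, b_\odd(X,\IF_p). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, cases \textup{(a)}, \textup{(b)} and \textup{(c)}]
In case (a), let \(j\) be odd. By Poincar\'e duality, the torsion subgroup of \(\HH^{j+1}(X,\IZ)\) is isomorphic to that of \(\HH^{4n-j}(X,\IZ) = 0\). The universal coefficient theorem gives \(\HH^j(X,\IF_p) = 0\). Hence \(b_\odd(X,\IF_p) = 0\) and \(e(X) > 0\), which contradicts Theorem~\ref{thm:inequality}.

In case (b), we have \(n \leq k\), so Theorem~\ref{thm:inequality} gives \(e(X) \leq 0\), a contradiction.

In case (c), the hypothesis of Lemma~\ref{lem:estimate} holds with \(k = n\). Together with \eqref{eq:two.relations}, this gives \(e(X) \leq 0\) once more.
\end{proof}

\subsection{Sixfolds and eightfolds} \label{sec:large.b2}

In case (d) nothing is assumed on \(e(X)\), so we also have to deal with fixed loci whose components all have Euler characteristic zero.

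\begin{proof}[Proof of Theorem~\ref{thm:main}, case \textup{(d)}]
Suppose first that \(n = 4\) and \(b_2(X) \geq 20\). Each component \(F\) has dimension at most~\(6\). By Lemma~\ref{lem:factors}, the torus in \eqref{eq:decomposition} is a point, and the other factors have \(b_2 \geq 20\). By Proposition~\ref{prop:low.dimension}, \(e(F) > 0\) for all \(F\). As \(X^g\) is not empty, this contradicts \eqref{eq:two.relations}.

Suppose now that \(n = 3\) and \(b_2(X) \geq 7\). Each component \(F\) has dimension at most~\(4\). By Lemma~\ref{lem:factors}(ii), the torus in \eqref{eq:decomposition} has dimension \(0\) or \(4\). If it has dimension \(0\), then \(e(F) > 0\) by Lemma~\ref{lem:factors}(i) and Proposition~\ref{prop:low.dimension}. If it has dimension \(4\), then \(e(F) = 0\). It follows from \eqref{eq:two.relations} that every \(F\) is an \'etale quotient of a torus of dimension~\(4\).

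The rational Chern classes of such a quotient vanish, and \(m_F = 2\), \(c_F = 1\). Formula \eqref{eq:paired} becomes
\[
    Z(g) = \sum_F \int_F t^2 (1+t\psi_1) = t^3 \sum_F \int_F \psi_1.
\]
We have \(t^3 = y^{-3}(1-y)^6\), and the coefficient of \(y^{-3}\) in \(Z(g)\) is \(4\). Since \(g\) is numerically trivial, \(Z(g) = Z(\id)\). Therefore,
\[
    \sum_{a=0}^6 \chi(\Omega_X^a)(-y)^a = 4(1-y)^6.
\]
In particular, \(\chi(\Omega_X^1) = 24\) and \(\chi(\Omega_X^2) = 60\). The left-hand side of \eqref{eq:BS} for \(Y = X\) is then \(3948 + 456 + 60 = 4464\). The right-hand side is at most \(2880 \cdot 11/8 = 3960\), because \(b_2(X) \geq 7\). This contradiction completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Arbitrary action on cohomology} \label{sec:arbitrary}

\begin{proof}[Proof of Theorem~\ref{thm:quantitative}]
By hypothesis, \(X\) has no odd rational cohomology. Hence \(e(X) = \dim \HH^*(X,\IQ)\), and the left-hand side of \eqref{eq:prime} is at most \(nr\).

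The action of \(g\) is defined over \(\IQ\), so each primitive \(p\)th root of unity is an eigenvalue of multiplicity \(r/(p-1)\). The topological Lefschetz formula gives
\[
    e(X^g) = e(X) - r - \frac{r}{p-1} = e(X) - \frac{pr}{p-1}.
\]
We now combine \eqref{eq:prime}, Lemma~\ref{lem:estimate} with \(k = 3\), and Lemma~\ref{lem:smith}(ii):
\[
    nr \geq (p-1) \sum_F c_F\, e(F) \geq (p-1)\, e(X) - pr - (n-3)^+\, r.
\]
Solving for \(r\) gives the claim.
\end{proof}

\end{document}
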